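\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Kolmogorov-Fokker-Planck equations in arbitrary open sets]{The Dirichlet problem for Kolmogorov-Fokker-Planck type equations in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for
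\[
\LL=\nabla_X\cdot(A(X,Y,t)\nabla_X)+X\cdot\nabla_Y-\partial_t
\]
is well posed in the energy space on every bounded open subset of $\R^{2m+1}$. The matrix $A$ is bounded, measurable and elliptic, possibly non-symmetric, and the constant in the estimate depends on the set only through its width. The boundary condition is a flux inequality which involves neither $A$ nor a normal vector. In Lipschitz domains, cylindrical or not, we show that it amounts to vanishing on the Kolmogorov boundary. In Lipschitz cylinders we obtain existence and uniqueness for $L^2$ inflow data. We also determine exactly in which of these cylinders the boundary condition can be expressed, as in the work of Litsg{\aa}rd and Nystr\"om, through approximation by smooth functions: $C^1$ regularity is enough, and Lipschitz regularity is not.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} 35K65, 35K70, 35H20, 35Q84.

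\noindent\emph{Keywords and phrases:} Kolmogorov equation, kinetic Fokker-Planck equation, Dirichlet problem, weak solutions, Lipschitz domain, inflow condition, renormalization.
\end{abstract}

\maketitle

\section{Introduction}

We study weak solutions to the Dirichlet problem for the operator
\begin{equation}\label{op}
\LL:=\nabla_X\cdot(A\nabla_X)+X\cdot\nabla_Y-\partial_t
\end{equation}
in open subsets of $\R^{N+1}$, $N=2m$, $m\ge1$. Points are written $Z=(X,Y,t)\in\R^m\times\R^m\times\R$. The real $m\times m$ matrix $A=A(Z)$ is measurable, need not be symmetric, and satisfies, for some $\kappa\geq 1$,
\begin{equation}\label{ell}
A(Z)\xi\cdot\xi\ge\kappa^{-1}|\xi|^2,\qquad |A(Z)\xi|\le\kappa|\xi|,\qquad \xi\in\R^m .
\end{equation}
We write the transport part as
\[
T:=\partial_t-X\cdot\nabla_Y=b\cdot\nabla,\qquad b(Z):=(0,-X,1).
\]

The case $A=I_m$ goes back to Kolmogorov \cite{K}. For measurable coefficients there is an interior regularity theory \cite{GIMV} and a well-posedness theory in the whole space \cite{AIN}. Boundary value problems are more delicate, since data can be prescribed on part of the boundary only. Suppose that $D$ has a locally Lipschitz boundary, with surface measure $\sigma$ and outer unit normal $n=(n_X,n_Y,n_t)$. Following Fichera \cite{F}, put
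\[
\Gamma_\pm:=\{Z\in\partial D\mid n_X=0,\ \pm b\cdot n>0\},\qquad
\partial_\K D:=\{Z\in\partial D\mid n_X\ne0\}\cup\Gamma_- ,
\]
and $\dd\omega:=|b\cdot n|\dd\sigma$. The data belong on the Kolmogorov boundary $\partial_\K D$.

Litsg{\aa}rd and Nystr\"om \cite[Theorem 1.1]{LN} state existence and uniqueness for symmetric $A$ in bounded cylinders $U_X\times V_{Y,t}$, with $U_X\subset\R^m$ Lipschitz and $V_{Y,t}\subset\R^{m+1}$ of class $C^{1,1}$. (We refer throughout to the arXiv version of December 2020.) Their boundary condition is that $u-g$ be a limit, in the energy norm, of smooth functions vanishing on $\partial_\K D$. We remove the symmetry, the product structure and all regularity of the boundary.

For an open set $D\subset\R^{N+1}$ let
\[
\HH(D):=\{u\in L^2(D)\mid\nabla_Xu\in L^2(D)^m\},\qquad \|u\|_{\HH}^2:=\|u\|_2^2+\|\nabla_Xu\|_2^2 .
\]
Let $\HH_0(D)$ be the closure of $C_0^\infty(D)$ in $\HH(D)$, and let $\HH^*(D)$ be the dual of $\HH_0(D)$, with pairing $\la\cdot,\cdot\ra$. The energy space is
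\[
W(D):=\{u\in\HH(D)\mid Tu\in\HH^*(D)\},\qquad\|u\|_W:=\|u\|_\HH+\|Tu\|_{\HH^*}.
\]
In a cylinder this is, up to equivalence, the norm used in \cite{LN}. Fix $\beta(s):=\sqrt{1+s^2}-1$.

\begin{definition}\label{defW0}
$W_0(D)$ is the set of all $u\in W(D)\cap\HH_0(D)$ such that
\begin{equation}\label{flux}
\FF(u,\phi):=\la Tu,\beta'(u)\phi\ra+\la T\phi,\beta(u)\ra\ge0
\end{equation}
for all non-negative $\phi\in W(D)\cap L^\infty(D)$.
\end{definition}

If $D$, $u$ and $\phi$ are smooth, then $\FF(u,\phi)=\int_{\partial D}\beta(u)\phi\,b\cdot n\dd\sigma$. Thus \eqref{flux} says that nothing flows into $D$. It is not evident from the definition that $W_0(D)$ is a linear space.

We allow a damping term $\lambda u$, and assume that
\begin{equation}\label{hyp}
\lambda>0,\quad\text{or}\quad\lambda=0\text{ and $D$ lies in one of the slabs }\{|x_1|<\ell\},\ \{|t|<\ell\}.
\end{equation}
In particular, $\lambda=0$ is allowed for every bounded $D$. Some condition of this kind is needed: by scaling, the estimate below fails for $\lambda=0$ in $\R^{N+1}$.

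\begin{theorem}\label{thm1}
Let $D\subset\R^{N+1}$ be any open set, and assume \eqref{ell} and \eqref{hyp}. Then $W_0(D)$ is a closed linear subspace of $W(D)$. For all $g\in W(D)$ and $g^*\in\HH^*(D)$ there is exactly one $u\in W(D)$ such that
\begin{equation}\label{dp}
\LL u-\lambda u=g^*\ \text{ in }D,\qquad u-g\in W_0(D).
\end{equation}
Moreover,
\[
\|u\|_W\le c\,(\|g\|_W+\|g^*\|_{\HH^*}),
\]
where $c=c(\kappa,\lambda)$ if $\lambda>0$, and $c=c(\kappa,\ell)$ if $\lambda=0$.
\end{theorem}

This solution is the one selected by the comparison principle and by approximation from inside.

\begin{theorem}\label{thm2}
Let $u$ be the solution given by Theorem \ref{thm1}.
\begin{enumerate}
\item[(i)] If $w\in W_\loc(D)$, $\LL w-\lambda w\le g^*$ in $D$, and $w\ge g$ a.e.\ outside a compact subset of $D$, then $u\le w$ a.e.\ in $D$.
\item[(ii)] Let $D_1\subset D_2\subset\cdots$ be open sets with union $D$. Let $u_j$ solve \eqref{dp} in $D_j$, and extend it by $g$. Then $u_j\to u$ in $L^2(D)$.
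\end{enumerate}
\end{theorem}

We next identify $W_0(D)$ when $\partial D$ is locally Lipschitz. By a \emph{chart} we mean a ball $B$ together with a unit vector $e\in\R^{N+1}$ such that
\begin{equation}\label{chart}
D\cap B=\{d>0\}\cap B,\qquad d(Z)=Z\cdot e-\psi(\pi Z).
\end{equation}
Here $\pi$ is the orthogonal projection onto $e^\perp$, and $\psi:e^\perp\to\R$ is Lipschitz. That $\partial D$ is locally Lipschitz means that it is covered by charts. In a chart we put
\[
M_rv(Z):=\frac1r\int_0^rv(Z+se)\dd s,\qquad Z\in\partial D\cap B,
\]
functions on $D$ being extended by zero.

\begin{theorem}\label{thm3}
Let $\partial D$ be locally Lipschitz, and let $u\in W(D)\cap\HH_0(D)$. If $u\in W_0(D)$, then in every chart
\begin{equation}\label{avg}
\lim_{r\to0}\int_{\Gamma_-\cap B}M_r\bigl(\min\{1,|u|\}\bigr)\dd\omega=0 .
\end{equation}
Conversely, if \eqref{avg} holds in a family of charts covering $\partial D$, then $u\in W_0(D)$.
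\end{theorem}

In such domains, $u\in\HH_0(D)$ means that the extension of $u$ by zero lies in $\HH(\R^{N+1})$. This is the Dirichlet condition on $\{n_X\neq0\}$. Hence Theorems \ref{thm1} and \ref{thm3} solve Fichera's problem for $\LL$ in every bounded Lipschitz domain of $\R^{N+1}$.

By a \emph{Lipschitz cylinder} we mean a set $U_X\times V_{Y,t}$ whose factors are open and have locally Lipschitz boundaries. The choice $U_X=\R^m$ is allowed. Here the inflow data need not come from a function in $W(D)$.

\begin{theorem}\label{thm4}
Let $D=U_X\times V_{Y,t}$ be a Lipschitz cylinder, and assume \eqref{ell} and \eqref{hyp}. For all $\varphi\in L^2(\Gamma_-,\omega)$ and $g^*\in\HH^*(D)$ there is exactly one pair $(u,u_+)$, with $u\in\HH_0(D)$ and $u_+:\Gamma_+\to\R$ $\omega$-integrable on compact subsets of $U_X\times\R^{m+1}$, such that
\begin{equation}\label{green}
\int_D\bigl(A\nabla_Xu\cdot\nabla_X\phi+\lambda u\phi-uT\phi\bigr)\dd Z+\int_{\Gamma_+}u_+\phi\dd\omega
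=\int_{\Gamma_-}\varphi\phi\dd\omega-\la g^*,\phi\ra
\end{equation}
for all $\phi\in C_0^\infty(U_X\times\R^{m+1})$. With $c$ as in Theorem \ref{thm1},
\[
\|u\|_W+\|u_+\|_{L^2(\Gamma_+,\omega)}\le c\,(\|\varphi\|_{L^2(\Gamma_-,\omega)}+\|g^*\|_{\HH^*}).
\]
\end{theorem}

Finally we return to the formulation in \cite{LN}. Let $S$ be the support of the restriction of $\sigma$ to $\partial_\K D$. Let $\widetilde W_0(D)$ be the closure in $W(D)$ of the functions in $C_0^\infty(\R^{N+1})$ that vanish on $S$. For the cylinders considered in \cite{LN}, this is the space denoted there by $W_0$.

\begin{theorem}\label{thm5}
Let $\partial D$ be locally Lipschitz. Then $\widetilde W_0(D)\subset W_0(D)$, and the following hold.
\begin{enumerate}
\item[(i)] If $\sigma(S\cap\Gamma_+)=0$, then $\widetilde W_0(D)=W_0(D)$. In fact, the functions in $C_0^\infty(\R^{N+1}\setminus S)$ are dense in $W_0(D)$.
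\item[(ii)] If $D$ is a Lipschitz cylinder and $\sigma(S\cap\Gamma_+)>0$, then $\widetilde W_0(D)\neq W_0(D)$. For all $A$ and $\lambda$ as in Theorem \ref{thm1} there is then $g^*\in C_0^\infty(D)$ for which $\LL u-\lambda u=g^*$ has no solution in $\widetilde W_0(D)$.
\item[(iii)] A Lipschitz cylinder falls under {\rm(i)} whenever the normal to $V_{Y,t}$ is continuous at almost every point, in particular when $V_{Y,t}$ is $C^1$ or convex. For every $m\ge1$ there is a bounded Lipschitz cylinder which falls under {\rm(ii)}.
\end{enumerate}
\end{theorem}

Thus the conclusion of \cite[Theorem 1.1]{LN}, with its original boundary condition, holds in a bounded Lipschitz cylinder if and only if $\sigma(S\cap\Gamma_+)=0$.

We now compare with earlier work. The argument in \cite{LN} follows the variational method of Armstrong and Mourrat, see \cite{AAMN}. The boundary terms in that method are tied to the question, left open in \cite{AAMN}, whether functions of finite energy have traces in $L^2(\omega)$. Later papers use a weaker boundary condition \cite{GN}, a weaker trace \cite{Si}, or a trace which is part of the unknown \cite{Z,AH}. Niebel and Valentini \cite{NV} proved that for bounded velocities the trace inequality holds in $C^{1,1/2}$ domains, and that it can fail in $C^{1,\alpha}$ domains for every $\alpha<1/2$. A density statement of the kind in Theorem \ref{thm5} is described as open in \cite{ES}, a paper on spherical velocities.

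The weakest assumption on the spatial boundary under which we know of a well-posedness theorem in the full energy class is $C^{1,1/3}$. That result is due to Valentini \cite{V}, concerns the stationary equation with bounded velocities, and leaves the Lipschitz case as an open question. In Lipschitz cylinders, Avelin and Hou \cite{AH} prove existence for the stationary equation with rough coefficients. They obtain uniqueness only among solutions whose difference is bounded, and leave the general case open. They also construct Perron solutions in arbitrary bounded sets.

Apart from the case $D\subset\{|t|<\ell\}$ and the example in Theorem \ref{thm5}(iii), our proofs make no use of the term $\partial_t$. They apply unchanged to $T=-X\cdot\nabla_Y$ on $\R^{2m}$. So Theorem \ref{thm4} settles both of these questions for inflow data, velocities in a bounded Lipschitz domain, and no drift term. We do not treat Gaussian or spherical velocities, reflection conditions, or pointwise continuity at the boundary.

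Several ideas are borrowed. Condition \eqref{flux} is modelled on the entropy boundary conditions for conservation laws \cite{BLN,O}. Renormalization is due to DiPerna and Lions \cite{DL}; its use at the boundary was developed in \cite{M,ACM}, and for the present equation in \cite{Si,Z,AH}. Imposing a Dirichlet condition through a singular potential is familiar from \cite{DM}, and a distinguished extension of a diffusion operator with drift is constructed by exhaustion in \cite{St}. The main new steps are Lemma \ref{char}, which identifies the range of the limiting solution operator, and Lemmas \ref{ac} and \ref{formula}, which compute the flux through a Lipschitz boundary without a trace inequality. We use no result of \cite{LN} and no regularity theory for $\LL$.

Section \ref{sec2} collects preliminaries. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, and Theorems \ref{thm3}--\ref{thm5} in Section \ref{sec4}.

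\section{Preliminaries}\label{sec2}

\subsection{Function spaces}
We omit $D$ from the notation when possible. We write $u\in W_\loc(D)$ if $u\in W(D')$ for all open $D'\Subset D$. In that case $Tu$ can be paired with any compactly supported element of $\HH$.

The following facts are proved as for ordinary Sobolev spaces. The space $\HH^*$ consists of the distributions $f+\nabla_X\cdot F$ with $f,F\in L^2(D)$, and $C_0^\infty(D)$ is dense in it. Compactly supported elements of $\HH$ lie in $\HH_0$. If $u\in\HH_0$, and $\theta\in C^1(\R)$ is Lipschitz with $\theta(0)=0$, then $\theta(u)\in\HH_0$. If $u\in\HH_0\cap L^\infty$ and $\phi\in\HH\cap L^\infty$, then $u\phi\in\HH_0$. In particular, \eqref{flux} makes sense.

The extension by zero of $u\in\HH_0(D)$ lies in $\HH(\R^{N+1})$. If $\partial D$ is locally Lipschitz the converse holds: localize to a chart, translate in the direction $e$, and mollify.

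\subsection{Weak solutions}
Put
\[
P:=\lambda-\LL,\qquad\EE(u,\phi):=\int_D(A\nabla_Xu\cdot\nabla_X\phi+\lambda u\phi)\dd Z .
\]
The equation in \eqref{dp} is understood in the sense of distributions. For $u\in W$ it is equivalent to
\[
\la Tu+g^*,\phi\ra+\EE(u,\phi)=0\quad\text{for all }\phi\in\HH_0 .
\]
If $\lambda>0$, or if $D\subset\{|x_1|<\ell\}$, then
\begin{equation}\label{coer}
\EE(u,u)\ge c^{-1}\|u\|_\HH^2,\qquad u\in\HH_0.
\end{equation}
In the second case this follows from the Poincar\'e inequality in $x_1$. Existence will come from the following theorem of J.-L. Lions \cite[Chapter III]{L}.

\begin{lemma}\label{lions}
Let $H$ be a Hilbert space, and let $\Phi\subset H$ be a pre-Hilbert space with $\|\phi\|_H\le\|\phi\|_\Phi$. Let $Q:H\times\Phi\to\R$ be bilinear and continuous in its first argument, with $Q(\phi,\phi)\ge c^{-1}\|\phi\|_\Phi^2$ for $\phi\in\Phi$. Then for each $f\in\Phi^*$ there is $u\in H$ with $Q(u,\cdot)=f$ and $\|u\|_H\le c\|f\|_{\Phi^*}$.
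\end{lemma}

\subsection{Chain rules}

\begin{lemma}\label{chain}
Let $O\subset\R^{N+1}$ be open, let $\eta\in C_0^\infty(O)$, and let $\Theta\in C^2(\R)$ with $\Theta''$ bounded.
\begin{enumerate}
\item[(i)] If $u\in W_\loc(O)$, then $\la Tu,\Theta'(u)\eta\ra+\int\Theta(u)T\eta=0$.
\item[(ii)] If also $\Theta'$ is bounded and $\phi\in W_\loc(O)\cap L^\infty(O)$, then
\[
\la Tu,\Theta'(u)\phi\eta\ra+\la T\phi,\Theta(u)\eta\ra+\int\Theta(u)\phi\,T\eta=0 .
\]
\item[(iii)] Let $\Theta'$ be bounded. Suppose that $Tu=f+\nabla_X\cdot F+\mu$ in $O$, where $u,\nabla_Xu,F\in L^2_\loc$, $f\in L^1_\loc$, and $\mu$ is a signed Radon measure. Then
\[
T\Theta(u)=\Theta'(u)f-\Theta''(u)\nabla_Xu\cdot F+\nabla_X\cdot(\Theta'(u)F)+\nu ,
\]
where $\nu$ is a measure with $|\nu|\le\|\Theta'\|_\infty|\mu|$. If $\mu\le0$ and $\Theta'\ge0$, then $\nu\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_\delta=\delta^{-N-1}\rho(\cdot/\delta)$ be a standard mollifier, and let a subscript $\delta$ on $u,\phi,f,F,\mu$ denote convolution with it. A direct computation gives
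\[
Tu_\delta=\rho_\delta*Tu+k_\delta*u,\qquad k_\delta:=\delta^{-N-1}k(\cdot/\delta),\quad k:=-X\cdot\nabla_Y\rho .
\]
Since $\int k=0$, we have $k_\delta*u\to0$ in $L^2_\loc$.

In (i) and (ii) it follows that $Tu_\delta\to Tu$ and $T\phi_\delta\to T\phi$ in $\HH^*(O')$ for $O'\Subset O$. The identities hold for $u_\delta$ and $\phi_\delta$. The functions paired with $Tu_\delta$ and $T\phi_\delta$ converge in $\HH$ by dominated convergence, so we may let $\delta\to0$.

In (iii) we have
\[
T\Theta(u_\delta)=\Theta'(u_\delta)(f_\delta+k_\delta*u)-\Theta''(u_\delta)\nabla_Xu_\delta\cdot F_\delta+\nabla_X\cdot(\Theta'(u_\delta)F_\delta)+\Theta'(u_\delta)\mu_\delta .
\]
All terms but the last converge as distributions to the expected limits. Hence the last term converges too, and its limit $\nu$ has the stated properties.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec3}

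In this section $D$ is an arbitrary open set and integrals are over $D$. Until Subsection \ref{sub33} we assume \eqref{coer}.

\subsection{A penalized problem}
Choose $\eta_k\in C_0^\infty(D)$, $0\le\eta_k\le1$, such that $\eta_{k+1}=1$ near the support of $\eta_k$, and such that each compact subset of $D$ lies in some set $\{\eta_k=1\}$. Put
\[
q:=1+\sum_k\bigl(|T\eta_k|^2+|\nabla_X\eta_k|^2+|\Delta_X\eta_k|^2\bigr).
\]
The sum is locally finite, so $q\in C^\infty(D)$. The functions $T\eta_k$, $\nabla_X\eta_k$ and $\Delta_X\eta_k$ tend to zero pointwise and are bounded by $q^{1/2}\le q$.

Let $\HH_q:=\HH_0\cap L^2(D,q\dd Z)$. By dominated convergence,
\begin{equation}\label{cut}
\eta_kv\to v\ \text{ in }\HH_q,\qquad\int v^2\bigl(|T\eta_k|+|\nabla_X\eta_k|^2\bigr)\to0,\qquad\text{for }v\in\HH_q .
\end{equation}
In particular, $C_0^\infty(D)$ is dense in $\HH_q$. We shall also use the function $\theta_0(s):=s_+^2/(1+s_+)$. It is $C^1$, Lipschitz and non-decreasing, and it satisfies $\theta_0^2\le s_+^2\theta_0'$.

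\begin{lemma}\label{pen}
For $\eps>0$ and $f\in\HH_q^*$ there is a unique $u=\GG_\eps f\in\HH_q$ with $Pu+\eps qu=f$. For every Lipschitz $\theta\in C^1(\R)$ with $\theta(0)=0$,
\begin{equation}\label{test}
\EE(u,\theta(u))+\eps\int qu\,\theta(u)=\la f,\theta(u)\ra .
\end{equation}
If $f\ge0$, then $u\ge0$.

If $f\in\HH^*$, then $\GG_\eps f$ converges as $\eps\to0$, in $L^2$ and weakly in $\HH_0$. The limit $u=\GG f$ satisfies
\[
Pu=f,\qquad\|u\|_W\le c\|f\|_{\HH^*},\qquad\la Tu,u\ra\ge0 .
\]
The same statements hold with $T$ replaced by $-T$.
\end{lemma}

\begin{proof}
Existence follows from Lemma \ref{lions} with $H=\HH_q$, $\Phi=C_0^\infty(D)$ and
\[
Q(u,\phi)=-\int uT\phi+\EE(u,\phi)+\eps\int qu\phi .
\]
Any solution in $\HH_q$ lies in $W_\loc$. Test the equation with $\theta(u)\eta_k$, and apply Lemma \ref{chain}(i) with $\Theta(s)=\int_0^s\theta$. Since $|\Theta(s)|\le Cs^2$, \eqref{cut} gives \eqref{test}. The choice $\theta(s)=s$ gives uniqueness, as well as $\|\GG_\eps f\|_\HH\le c\|f\|_{\HH^*}$. The choice $\theta(s)=-\theta_0(-s)$ gives positivity.

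Let $0\le f\in L^2$ and $\eps'<\eps$. Then
\[
\GG_{\eps'}f-\GG_\eps f=\GG_{\eps'}\bigl((\eps-\eps')q\,\GG_\eps f\bigr)\ge0 .
\]
Hence $\GG_\eps f$ converges in $L^2$, by monotone convergence. By linearity, density and the uniform bound, it converges in $L^2$ and weakly in $\HH_0$ for every $f\in\HH^*$. Since $q$ is locally bounded, the limit solves $Pu=f$, and the equation bounds $Tu$ in $\HH^*$.

Finally, \eqref{test} gives $\EE(\GG_\eps f,\GG_\eps f)\le\la f,\GG_\eps f\ra$. By weak lower semicontinuity, $\la Tu,u\ra=\la f,u\ra-\EE(u,u)\ge0$.
\end{proof}

\subsection{The space $W_0(D)$}

\begin{lemma}\label{inW0}
If $f\in\HH^*$, then $\GG f\in W_0$.
\end{lemma}

\begin{proof}
Let $u_\eps=\GG_\eps f$ and $u=\GG f$, and let $0\le\phi\in W\cap L^\infty$. Both $v_\eps:=\beta'(u_\eps)\phi$ and $\beta(u_\eps)$ lie in $\HH_q$, and $0\le\beta(s)\le s^2$. Apply Lemma \ref{chain}(ii) with $\eta=\eta_k$, insert the equation for $u_\eps$, and use \eqref{cut}. This gives
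\begin{equation}\label{epsflux}
\la f,v_\eps\ra-\EE(u_\eps,v_\eps)+\la T\phi,\beta(u_\eps)\ra=\eps\int qu_\eps\beta'(u_\eps)\phi\ge0 .
\end{equation}

Let $\eps\to0$ along a sequence for which $u_\eps\to u$ a.e. The functions $v_\eps$ and $\beta(u_\eps)$ are bounded in $\HH_0$ and converge in $L^2$. So they converge weakly in $\HH_0$, to $v:=\beta'(u)\phi$ and $\beta(u)$ respectively. With $A_s$ the symmetric part of $A$,
\[
\EE(u_\eps,v_\eps)=\int\bigl|(\beta''(u_\eps)\phi A_s)^{1/2}\nabla_Xu_\eps\bigr|^2+\int\beta'(u_\eps)A\nabla_Xu_\eps\cdot\nabla_X\phi+\lambda\int u_\eps v_\eps .
\]
The last two terms converge, and the vector field in the first term converges weakly in $L^2$. Hence $\liminf\EE(u_\eps,v_\eps)\ge\EE(u,v)$. Now \eqref{epsflux} yields
\[
\FF(u,\phi)=\la f,v\ra-\EE(u,v)+\la T\phi,\beta(u)\ra\ge0 .\qedhere
\]
\end{proof}

For the converse it is enough to consider one operator. Let $\widehat P:=T-\Delta_X+1$, and let $\widehat\GG$ be the corresponding operator from Lemma \ref{pen}. It is defined for every open set $D$.

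\begin{lemma}\label{char}
Let $u\in W_0$ and $v\in W\cap\HH_0$, and suppose that $|v|\le C|u|$ a.e. Then $v=\widehat\GG\widehat Pv$. In particular, $v\in W_0$.
\end{lemma}

\begin{proof}
Fix $h\in C_0^\infty(D)$ with $0\le h\le1$. By Lemma \ref{pen} for $-T$, there are $0\le\phi_\eps\in\HH_q$ such that
\[
-T\phi_\eps-\Delta_X\phi_\eps+\phi_\eps+h_\eps=h,\qquad h_\eps:=\eps q\phi_\eps\ge0 .
\]
They converge, in $L^2$ and weakly in $\HH_0$, to a solution $\phi\in W$ of $-T\phi-\Delta_X\phi+\phi=h$. Use \eqref{test} first with $\theta(s)=\theta_0(s-1)$, and then with $\theta(s)=\tanh(js)$, $j\to\infty$. This gives
\begin{equation}\label{mass}
0\le\phi_\eps\le1,\qquad\int h_\eps\le\int h .
\end{equation}
We shall show that \eqref{flux} forces $u$ to be small on average with respect to $h_\eps\dd Z$.

Let $\Theta$ be either $\beta$ or the identity. For $w\in W\cap\HH_0$ and $\xi\in\HH_0\cap L^\infty$ put
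\[
J_\Theta(w,\xi):=\la Tw,\Theta'(w)\xi\ra+\int\bigl(\nabla_X\xi\cdot\nabla_X\Theta(w)+(\xi-h)\Theta(w)\bigr).
\]
The functions $\Theta'(w)\phi_\eps$ are bounded in $\HH_0$ and converge in $L^2$. Therefore
\begin{equation}\label{Jconv}
J_\Theta(w,\phi_\eps)\to J_\Theta(w,\phi)\quad\text{as }\eps\to0.
\end{equation}

Apply Lemma \ref{chain}(ii) to $w$, $\phi_\eps$ and $\eta_k$, and insert the equation for $\phi_\eps$. The terms which contain derivatives of $\eta_k$ explicitly are
\begin{multline*}
\int\Theta(w)\bigl(\phi_\eps T\eta_k+\nabla_X\phi_\eps\cdot\nabla_X\eta_k\bigr)\\
=\int\phi_\eps\bigl(\Theta(w)(T\eta_k-\Delta_X\eta_k)-\nabla_X\Theta(w)\cdot\nabla_X\eta_k\bigr).
\end{multline*}
They tend to zero as $k\to\infty$, because $q^{1/2}\phi_\eps\in L^2$ and $\Theta(w)\in\HH$. Also $\Theta'(w)\phi_\eps\in\HH_q$, so \eqref{cut} applies to the term containing $Tw$. We obtain
\begin{equation}\label{key}
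\lim_{k\to\infty}\int h_\eps\Theta(w)\eta_k=-J_\Theta(w,\phi_\eps).
\end{equation}

First take $\Theta=\beta$ and $w=u$. The equation for $\phi$ shows that $J_\beta(u,\phi)=\FF(u,\phi)$, which is non-negative since $u\in W_0$. By monotone convergence in \eqref{key}, and by \eqref{Jconv},
\[
0\le\int h_\eps\beta(u)=-J_\beta(u,\phi_\eps)\to-\FF(u,\phi)\le0 .
\]
For every $\delta>0$ we have $|s|\le\delta+C_\delta\beta(s)$. Together with \eqref{mass} this gives $\int h_\eps|u|\to0$, and hence $\int h_\eps|v|\to0$.

Now take $\Theta(s)=s$ and $w=v$. Then \eqref{key} and \eqref{Jconv} give $J_\Theta(v,\phi)=0$, that is,
\begin{equation}\label{dual}
\int hv=\la\widehat Pv,\phi\ra .
\end{equation}
By Lemma \ref{inW0}, $v_0:=\widehat\GG\widehat Pv$ belongs to $W_0$, so \eqref{dual} holds for $v_0$ as well. Since $\widehat Pv_0=\widehat Pv$, we get $\int h(v-v_0)=0$. As $h$ was arbitrary, $v=v_0$.
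\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sub33}
Lemmas \ref{inW0} and \ref{char} show that $W_0=\widehat\GG(\HH^*)$. The operator $\widehat\GG:\HH^*\to W$ is bounded and has the bounded left inverse $\widehat P$. Hence $W_0$ is a closed linear subspace of $W$, and $\widehat P:W_0\to\HH^*$ is an isomorphism. By Lemma \ref{pen},
\begin{equation}\label{mono}
\la Tv,v\ra\ge0\quad\text{for all }v\in W_0 .
\end{equation}

Assume \eqref{coer}. By Lemmas \ref{pen} and \ref{inW0}, $u:=g+\GG(-g^*-Pg)$ solves \eqref{dp} and satisfies the estimate. The difference $v$ of two solutions lies in $W_0$ and satisfies $\la Tv,v\ra+\EE(v,v)=0$. So $v=0$, by \eqref{mono} and \eqref{coer}.

It remains to treat $\lambda=0$ and $D\subset\{|t|<\ell\}$. Multiplication by $e^{\pm t}$ is then bounded on $\HH_0$, $\HH^*$ and $W$, and it preserves $W_0$ by Lemma \ref{char}. Since $\LL(e^tv)=e^t(\LL v-v)$, this case reduces to $\lambda=1$. \qed

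\medskip
The same substitution lets us assume \eqref{coer} in the proofs of Theorems \ref{thm2} and \ref{thm4}.

\subsection{Proof of Theorem \ref{thm2}}
(i) Choose $\eta\in C_0^\infty(D)$, $0\le\eta\le1$, equal to $1$ on the compact set in the statement. The function $\eta(w-g)\in W$ has compact support, so it lies in $W_0$ by Lemma \ref{chain}(ii). Replacing $g$ by $g+\eta(w-g)$ therefore does not change $u$, and we may assume that $w\ge g$ in $D$. After subtracting $g$, we must show the following: if $f\in\HH^*$, $0\le w\in W_\loc$ and $Pw\ge f$, then $\GG f\le w$.

Let $u_\eps=\GG_\eps f$ and $z=u_\eps-w$. Then $Pz+\eps qu_\eps\le0$ and $z_+\le|u_\eps|$. Test this inequality with $\theta_0(z)\eta_k^2$. By Lemma \ref{chain}(i), Young's inequality and $\theta_0^2\le s_+^2\theta_0'$,
\[
\eps\int qu_\eps\theta_0(z)\eta_k^2\le C\int z_+^2\bigl(|T\eta_k|+|\nabla_X\eta_k|^2\bigr).
\]
The right-hand side tends to zero by \eqref{cut}. On $\{z>0\}$ we have $u_\eps>w\ge0$, so this set is null. Thus $u_\eps\le w$, and we let $\eps\to0$.

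(ii) Let $\GG^j$ be the solution operator in $D_j$, followed by extension by zero. We must show that $\GG^jf\to\GG f$ in $L^2$ for $f\in\HH^*(D)$. The operators $\GG^j:\HH^*(D)\to\HH_0(D)$ are uniformly bounded, so we may assume that $0\le f\in L^2$. By (i),
\[
0\le\GG^jf\le\GG^{j+1}f\le\GG f .
\]
The limit $v$ is a non-negative solution of $Pv=f$ in $D$, and it lies in $\HH_0$, hence in $W$. By (i) again, $v\ge\GG f$. \qed

\section{Proof of Theorem \ref{thm3}, Theorem \ref{thm4} and Theorem \ref{thm5}}\label{sec4}

In this section $\partial D$ is locally Lipschitz. Functions on $D$ are extended by zero, and integrals without a domain are over $\R^{N+1}$.

\subsection{The flux through a Lipschitz boundary}
Let $u\in W\cap\HH_0$, and write $Tu=f+\nabla_X\cdot F$ in $D$ with $f,F\in L^2(D)$. Call $\gamma\in C^2(\R)$ \emph{admissible} if $\gamma(0)=\gamma'(0)=0$ and $\gamma',\gamma''$ are bounded. For such $\gamma$ put
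\[
w:=\gamma(u),\qquad f_1:=\gamma'(u)f-\gamma''(u)\nabla_Xu\cdot F\in L^1,\qquad F_1:=\gamma'(u)F\in L^2 .
\]
Define the distribution $\mu_\gamma:=f_1+\nabla_X\cdot F_1-Tw$ on $\R^{N+1}$. For $\phi\in C_0^\infty(\R^{N+1})$,
\begin{equation}\label{mu}
\mu_\gamma(\phi)=\int\bigl(wT\phi+f_1\phi-F_1\cdot\nabla_X\phi\bigr)=\la Tu,\gamma'(u)\phi\ra+\int\gamma(u)T\phi .
\end{equation}
By Lemma \ref{chain}(i), $\mu_\gamma$ is supported on $\partial D$.

In the next two proofs we fix a chart as in \eqref{chart}. We put $\Omega:=\{d>0\}$, and let $L$ be the Lipschitz constant of $d$. Note that $d(Z+se)=d(Z)+s$. Given $\phi\in C_0^\infty(B)$ we write $v:=\gamma'(u)\phi$. This function is bounded, has compact support, and lies in $\HH_0(\Omega)$.

\begin{lemma}\label{ac}
If $\gamma$ is admissible and bounded, then $\mu_\gamma=\tau_\gamma\sigma$ for a function $\tau_\gamma$ on $\partial D$ which is bounded in each chart.
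\end{lemma}

\begin{proof}
We need cutoffs with bounded variation whose $X$-gradient is small where $v$ is not. We obtain them from an elliptic problem in the slices of $\Omega$.

Fix $\eps>0$. For an open set $O\subset\R^m$, let $p^O$ be the supremum, over smooth open sets $O'\Subset O$, of the solutions of
\[
p-\eps\Delta p=1\ \text{ in }O',\qquad p=0\ \text{ outside }O' .
\]
By the maximum principle, $0\le p^O\le1$, and $p^O$ increases with $O$. It is the increasing limit of these solutions along any exhaustion of $O$, so it solves the equation in $O$. The construction commutes with translations. Testing with $p$ times the square of a cutoff bounds $\nabla p^O$ in $L^2$ on unit balls of $\R^m$, uniformly in $O$. The function $y=1-p^O$ is non-negative and subharmonic in $O$. So for $\zeta\in C_0^\infty(O)$ we have $\int\nabla y\cdot\nabla(\zeta^2y)\le0$, which gives
\begin{equation}\label{cacc}
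\int_O\zeta^2|\nabla p^O|^2\dd X\le4\int_O(1-p^O)^2|\nabla\zeta|^2\dd X .
\end{equation}

Put $p_\eps(X,Y,t):=p^{O}(X)$, where $O=\{X'\mid(X',Y,t)\in\Omega\}$. This function is lower semicontinuous, vanishes outside $\Omega$, and has $\nabla_Xp_\eps\in L^2_\loc(\R^{N+1})$. Comparison with balls shows that $p_\eps\to1$ locally uniformly in $\Omega$ as $\eps\to0$. Integrate \eqref{cacc} in $(Y,t)$, and extend the result to $\HH_0(\Omega)$ by Fatou's lemma. We obtain
\[
\|v\nabla_Xp_\eps\|_2\le2\|(1-p_\eps)\nabla_Xv\|_2\to0\quad\text{as }\eps\to0 .
\]
If $|e'-e|\le1/L$ and $s>0$, then $\Omega+se'\subset\Omega$. By monotonicity in $O$ and translation invariance, $p_\eps(Z+se')\ge p_\eps(Z)$.

Let $\zeta_\eps$ be the convolution of $p_\eps$ with a non-negative mollifier supported in the ball with centre $\delta e$ and radius $\delta/(2L)$. Then $\zeta_\eps$ is smooth and vanishes on $\{d\le\delta/2\}$. It is non-decreasing in all the directions $e'$ above, so
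\[
|\nabla\zeta_\eps|\le L\,\partial_e\zeta_\eps .
\]
Since $v$ is bounded with compact support, we can choose $\delta=\delta(\eps)\le\eps$ so small that $\|v\nabla_X\zeta_\eps\|_2\to0$. Moreover $\zeta_\eps\to1_\Omega$ pointwise.

As $\phi\zeta_\eps\in C_0^\infty(D)$,
\[
0=\mu_\gamma(\phi\zeta_\eps)=\int\zeta_\eps\bigl(wT\phi+f_1\phi-F_1\cdot\nabla_X\phi\bigr)+\int w\phi\,T\zeta_\eps-\int vF\cdot\nabla_X\zeta_\eps .
\]
The first term tends to $\mu_\gamma(\phi)$, and the last to zero. With $C=L\sup|\gamma|\sup_B|b|$, we conclude that
\[
|\mu_\gamma(\phi)|\le C\lim_{\eps\to0}\int|\phi|\,\partial_e\zeta_\eps=-C\int_\Omega\partial_e|\phi|\le C\int_{\partial D}|\phi|\dd\sigma .\qedhere
\]
\end{proof}

\begin{lemma}\label{formula}
Let $\gamma$ be admissible and bounded. Then $\tau_\gamma=0$ a.e.\ on $\{n_X\ne0\}$. In each chart, as $r\to0$,
\[
(b\cdot n)\,M_r\gamma(u)\to\tau_\gamma\quad\text{weakly-$*$ in }L^\infty(\partial D\cap B,\sigma).
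\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_\gamma$ and $h:=\sqrt r$. Identify $a\in\R^m$ with $(a,0,0)$. Let $\rho$ be an even, non-negative mollifier supported in the unit ball of $\R^m$. Let $\chi$ be one of the two functions
\[
\chi^1(s):=\min\{1,s_-\},\qquad\chi^2(s):=1-\min\{1,s_+\},
\]
where $s_\pm=\max\{\pm s,0\}$. Put
\[
\chi_r:=\chi(d/r),\qquad\xi_r(Z):=\int_{\R^m}\rho(a)\chi_r(Z+ha)\dd a .
\]
We write $\xi_r^1$ and $\xi_r^2$ for the two choices.

\emph{Step 1.} We claim that, for $\phi\in C_0^\infty(B)$,
\begin{equation}\label{claim}
\int_{\partial D}\phi\,\xi_r\tau\dd\sigma=\int w\phi\,T\chi_r+o(1).
\end{equation}
By Lemma \ref{ac} and mollification, the first identity in \eqref{mu} extends to Lipschitz test functions. So the left-hand side of \eqref{claim} equals $I_1-I_2+I_3$, where
\begin{gather*}
I_1=\int\xi_r\bigl(wT\phi+f_1\phi-F_1\cdot\nabla_X\phi\bigr),\\
I_2=\int vF\cdot\nabla_X\xi_r,\qquad I_3=\int w\phi\,T\xi_r .
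\end{gather*}
Since $\xi_r=0$ where $d>r+Lh$, we have $I_1\to0$.

To estimate $I_2$, note that
\[
|\nabla_X\xi_r(Z)|^2\le Cr^{-1}\int_{|a|<1}\chi_r(Z+ha)^2\dd a .
\]
The function $v\chi_r$ is bounded and vanishes outside $\{0<d<r\}\cap B$. Hence, for $|a|<1$,
\[
\int v(Z)^2\chi_r(Z+ha)^2\dd Z\le2\|v-v(\cdot+ha)\|_2^2+2\|v\chi_r\|_2^2\le2h^2\|\nabla_Xv\|_2^2+Cr\le Cr .
\]
Thus $\|v\nabla_X\xi_r\|_2\le C$, and $|I_2|\le C\|F\|_{L^2(\{0<d<r+Lh\})}\to0$.

For $I_3$ we use the bounds $\|\nabla\chi_r\|_{L^1(B)}\le C$ and $\|\nabla\chi_r\|_{L^2(B)}\le C/h$. Let $(w\phi)_h(Z):=\int\rho(a)(w\phi)(Z-ha)\dd a$. Since $|b(Z-ha)-b(Z)|\le h$, a change of variables gives
\[
I_3=\int(w\phi)_h\,T\chi_r+O(h).
\]
As $\rho$ is even, its Fourier transform satisfies $|\hat\rho(\xi)-1|\le C\min\{1,|\xi|^2\}$. Since $w\phi\in\HH(\R^{N+1})$, Plancherel's theorem in $X$ and dominated convergence give $\|(w\phi)_h-w\phi\|_2=o(h)$. This proves \eqref{claim}.

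\emph{Step 2.} For $\chi=\chi^1$ we have $w\phi\,T\chi_r=0$ a.e., because $w\phi$ vanishes where $d\le0$. So the left-hand side of \eqref{claim} tends to zero. Since $\xi_r^1\tau$ is uniformly bounded, the same is true for every $\phi\in L^1(\partial D\cap B)$. Taking $\phi=\operatorname{sign}\tau$ gives
\begin{equation}\label{side1}
\int_{\partial D\cap B}|\tau|\,\xi^1_r\dd\sigma\to0 .
\end{equation}
Put $d_a(Z):=d(Z+a)-d(Z)$. On $\partial\Omega$,
\begin{equation}\label{xis}
\xi_r^1=\int\rho(a)\min\Bigl\{1,\frac{(d_{ha})_-}{r}\Bigr\}\dd a,\qquad
1-\xi_r^2=\int\rho(a)\min\Bigl\{1,\frac{(d_{ha})_+}{r}\Bigr\}\dd a .
\end{equation}
Suppose that $d$ is differentiable at a boundary point, with $\nabla_Xd\ne0$ there. Then $d_{ha}=ha\cdot\nabla_Xd+o(h)$ and $r=h^2$, so $\xi_r^1\to1/2$ at that point. Hence \eqref{side1} shows that $\tau=0$ a.e.\ on $\{n_X\neq0\}$.

\emph{Step 3.} The function $d_a$ depends only on $z=\pi Z$, and $d_a(z)=-d_{-a}(z+\pi a)$. Let $\tilde\tau\in L^1(e^\perp)$ be the density of the image under $\pi$ of the measure $|\tau|\sigma$ on $\partial D\cap B$. Using \eqref{xis}, a change of variables and the evenness of $\rho$, we find
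\begin{align*}
\int_{\partial D\cap B}|\tau|(1-\xi_r^2)\dd\sigma
&=\int_{\R^m}\int_{e^\perp}\rho(a)\,\tilde\tau(z+h\pi a)\min\Bigl\{1,\frac{(d_{ha}(z))_-}{r}\Bigr\}\dd z\dd a\\
&\le\int_{\partial D\cap B}|\tau|\,\xi_r^1\dd\sigma+\sup_{|a|\le1}\|\tilde\tau(\cdot+h\pi a)-\tilde\tau\|_{L^1(e^\perp)} .
\end{align*}
The right-hand side tends to zero. So for $\chi=\chi^2$ the left-hand side of \eqref{claim} tends to $\int_{\partial D}\phi\tau\dd\sigma$.

To compute the right-hand side of \eqref{claim}, parametrize $\Omega$ by $Z+se$ with $Z\in\partial\Omega$ and $s>0$. Lebesgue measure becomes $|e\cdot n|\dd\sigma\dd s$, and $\nabla d(Z+se)=-n(Z)/|e\cdot n(Z)|$. Therefore
\[
\int w\phi\,T\chi_r=-\frac1r\int_{\{0<d<r\}}w\phi\,b\cdot\nabla d=\int_{\partial D}\phi\,(b\cdot n)M_rw\dd\sigma+O(r).
\]
Since $M_rw$ is uniformly bounded, the lemma follows.
\end{proof}

Let $\gamma_0:=\tanh\circ\beta$. This function is admissible and bounded, and it is positive except at the origin.

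\begin{lemma}\label{crit}
Let $u\in W\cap\HH_0$.
\begin{enumerate}
\item[(i)] If $\tau_{\gamma_0}\ge0$ a.e.\ on $\Gamma_-$, then \eqref{avg} holds in every chart.
\item[(ii)] If \eqref{avg} holds in a family of charts covering $\partial D$, then $\la Tu,u\ra\ge0$.
\end{enumerate}
The same holds with $T$, $\tau_{\gamma_0}$, $\Gamma_-$ replaced by $-T$, $-\tau_{\gamma_0}$, $\Gamma_+$.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{formula},
\[
0\le\int_{\Gamma_-\cap B}M_r\gamma_0(u)\dd\omega\to-\int_{\Gamma_-\cap B}\tau_{\gamma_0}\dd\sigma\le0 .
\]
Now use that $\min\{1,|s|\}\le\delta+C_\delta\gamma_0(s)$ for every $\delta>0$.

(ii) Let $\gamma\ge0$ be admissible and bounded, so that $\gamma(s)\le C\min\{1,|s|\}$. By Lemma \ref{formula}, $\tau_\gamma=0$ a.e.\ on $\Gamma_-$ and on $\{n_X\neq0\}$. On the rest of $\partial D$ we have $b\cdot n\ge0$, and so $\tau_\gamma\ge0$ there. Thus $\mu_\gamma\ge0$.

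Test with $\phi_R=\phi(X/R,Y/R^2,t/R)$, where $0\le\phi\in C_0^\infty(\R^{N+1})$ equals $1$ near the origin. Then $|T\phi_R|+|\nabla_X\phi_R|\le C/R$. Since $\gamma(u)\in L^1$, letting $R\to\infty$ in \eqref{mu} gives $\la Tu,\gamma'(u)\ra\ge0$. Finally take $\gamma(s)=j^2(1-e^{-s^2/(2j^2)})$. Then $\gamma'(u)\to u$ in $\HH_0$ as $j\to\infty$.

The argument for $-T$ is identical.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Let $u\in W_0$. Functions in $C_0^\infty(\R^{N+1})$ restrict to $W\cap L^\infty$. So \eqref{flux} and \eqref{mu} show that $\mu_\beta\ge0$, and in particular $\mu_\beta$ is a Radon measure. Apply Lemma \ref{chain}(iii), with $\Theta=\tanh$, to the equation
\[
T\beta(u)=f_1+\nabla_X\cdot F_1-\mu_\beta\quad\text{in }\R^{N+1}.
\]
The measure $\nu\le0$ obtained there equals $-\mu_{\gamma_0}$. Hence $\tau_{\gamma_0}\ge0$, and Lemma \ref{crit}(i) gives \eqref{avg}.

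Conversely, suppose that $u$ satisfies \eqref{avg} in a covering family of charts. By the first part, so does $\widehat\GG\widehat Pu\in W_0$. The function $s\mapsto\min\{1,|s|\}$ is subadditive, so $v:=u-\widehat\GG\widehat Pu$ satisfies \eqref{avg} in these charts too. By Lemma \ref{crit}(ii),
\[
0=\la\widehat Pv,v\ra\ge\|v\|_\HH^2 .
\]
Hence $u\in W_0$. \qed

\subsection{Proof of Theorem \ref{thm4}}
A Lipschitz cylinder has a locally Lipschitz boundary. Up to null sets, $\{n_X\ne0\}=\partial U_X\times V_{Y,t}$ and $\Gamma_\pm\subset U_X\times\partial V_{Y,t}$.

Let $H:=\HH_0\times L^2(\Gamma_+,\omega)$. Let $\Phi$ consist of the restrictions to $\overline D$ of the functions in $C_0^\infty(\R^{N+1})$ that vanish on $\partial U_X\times V_{Y,t}$. We embed $\Phi$ in $H$ by $\phi\mapsto(\phi,\phi|_{\Gamma_+})$, and put
\[
\|\phi\|_\Phi^2:=\|\phi\|_\HH^2+\int_{\Gamma_+\cup\Gamma_-}\phi^2\dd\omega .
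\]
Let $Q((u,u_+),\phi)$ be the left-hand side of \eqref{green}. By the divergence theorem,
\[
Q(\phi,\phi)=\EE(\phi,\phi)+\frac12\int_{\Gamma_+\cup\Gamma_-}\phi^2\dd\omega .
\]
Lemma \ref{lions} now gives a pair $(u,u_+)\in H$ which satisfies \eqref{green} for all $\phi\in\Phi$. It also gives the estimate, since the equation bounds $Tu$.

To prove uniqueness, let $(u,u_+)$ be a solution with $\varphi=0$ and $g^*=0$. Then $u\in W$, and \eqref{green} says that
\[
Tu=-\lambda u+\nabla_X\cdot(A\nabla_Xu)-u_+1_{\Gamma_+}\omega\quad\text{in }U_X\times\R^{m+1}.
\]
By Lemma \ref{chain}(iii), $|\mu_{\gamma_0}|\le C|u_+|1_{\Gamma_+}\omega$ in this open set. Hence $\tau_{\gamma_0}=0$ a.e.\ on $\Gamma_-$. Lemma \ref{crit} gives
\[
0\le\la Tu,u\ra=-\EE(u,u).
\]
So $u=0$, and then \eqref{green} gives $u_+=0$. \qed

\subsection{Proof of Theorem \ref{thm5}}
Let $\phi\in C_0^\infty(\R^{N+1})$ vanish on $S$. Then $\phi=0$ a.e.\ on $\partial_\K D$. Therefore
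\[
\nabla_X(\phi1_D)=1_D\nabla_X\phi-\phi\,n_X\sigma=1_D\nabla_X\phi ,
\]
so $\phi\in\HH_0(D)$. Moreover \eqref{avg} holds for $\phi$, and Theorem \ref{thm3} gives $\phi\in W_0$. Since $W_0$ is closed, $\widetilde W_0\subset W_0$.

(i) Let $O:=\R^{N+1}\setminus S$. Recall that $\widehat P:W_0\to\HH^*$ is an isomorphism. By the Hahn--Banach theorem, it suffices to show that $v\in\HH_0$ must vanish if $\la\widehat P\phi,v\ra=0$ for all $\phi\in C_0^\infty(O)$.

Such a $v$, extended by zero, satisfies $Tv=v-\Delta_Xv$ in $O\supset D$. Hence $v\in W$ and $\la Tv,v\ra=\|v\|_\HH^2$. By Lemma \ref{chain}(iii) with $\mu=0$, the flux $\mu_{\gamma_0}$ of $v$ vanishes in $O$. Almost every point of $\Gamma_+$ lies in $O$, so $\tau_{\gamma_0}=0$ a.e.\ on $\Gamma_+$. Lemma \ref{crit} for $-T$ gives $\la Tv,v\ra\le0$. Thus $v=0$.

(ii) Choose a bounded Borel set $E\subset S\cap\Gamma_+$ with $\omega(E)>0$. Apply the existence argument for Theorem \ref{thm4} with $-T$ in place of $T$, $A=I_m$, $\lambda=1$, and boundary data $1_E$. It gives $v\in\HH_0$ and $v_-\in L^2(\Gamma_-,\omega)$ such that
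\[
\la\widehat P\phi,v\ra+\int_{\Gamma_-}v_-\phi\dd\omega=\int_E\phi\dd\omega\quad\text{for all }\phi\in\Phi .
\]
The measures $v_-1_{\Gamma_-}\omega$ and $1_E\omega$ are mutually singular, and the second is non-zero on $U_X\times\R^{m+1}$. Hence $v\ne0$.

If $\phi\in C_0^\infty(\R^{N+1})$ vanishes on $S$, then $\phi\in\Phi$ and both boundary integrals are zero. So $v$ annihilates $\widehat P\,\widetilde W_0$, and therefore $\widetilde W_0\ne W_0$. By Theorem \ref{thm1}, $P\widetilde W_0$ is then a proper closed subspace of $\HH^*$. It cannot contain the dense set $C_0^\infty(D)$.

(iii) Let $(X,Y,t)\in\Gamma_+$ with $X\in U_X$. Suppose that the normal to $V_{Y,t}$, regarded as a function on the set where it exists, is continuous at $(Y,t)$. Then almost every nearby boundary point lies in $\Gamma_+$, so $(X,Y,t)\notin S$. This proves the first assertion.

For the example, choose a measurable set $E\subset(0,1)$ such that both $E$ and its complement meet every subinterval in positive measure. Let $\psi(0)=0$, and let $\psi'=2$ on $E$ and $\psi'=-2$ off $E$. Put $U_X:=(-1,1)^m$ and
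\[
V_{Y,t}:=\{0<t<1,\ \ \psi(t)<y_1<3,\ \ 0<y_i<1\text{ for }2\le i\le m\}.
\]
This is a Lipschitz domain. Indeed, where the face $y_1=\psi(t)$ meets $t=0$ or $t=1$, the direction $(y_1,t)=(3,1)$ or $(3,-1)$, respectively, points strictly inward for both faces.

On the face $y_1=\psi(t)$, the quantity $b\cdot n$ is a positive multiple of $x_1+\psi'(t)$. Up to a null set, this face lies in $\Gamma_+$ for $t\in E$ and in $\Gamma_-$ for $t\notin E$. By the choice of $E$, the whole face is contained in $S$, and $\sigma(S\cap\Gamma_+)>0$. \qed

\end{document}
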